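\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\spr}{sp}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\gen}{\mathfrak g}

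\title{Sharp joint equidistribution of partial lattices\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a global function field and $d=m+n\geq3$. Horesh and Paulin proved that the spans, the shapes and the orthogonal shapes of the primitive lattices of rank $m$ and covolume $H$ in dimension $d$ jointly equidistribute, under a divisibility condition on $\log H$, with an error exponent $\tau\leq 1/(2d^2)$. We remove the condition and show that the best exponent is $\tau=1/\max\{d,mn\}$. More precisely, when the Grassmannian is observed at scale $\epsilon$, the total variation distance to the limit has exact order $\min\{1,H^{-1}\epsilon^{-mn/d}\}$. We also treat nonfree lattices, find the exact range of congruence conditions in which equidistribution holds, and compute a second order term.
\end{abstract}

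\section{Introduction}

Let $m,n$ be positive integers and $d=m+n$. A primitive sublattice of rank $m$ of $\ZZ^d$ has three classical invariants besides its covolume: its span, its shape, and the shape of its orthogonal lattice. Their distribution has been studied by Schmidt \cite{Sch}, by Horesh and Karasik \cite{HK} with an error term, by Aka, Musso and Wieser \cite{AMW} at fixed covolume, and by Di \cite{Di} over number fields. Huang and de Saxc\'e \cite{HS} showed that the spans of height at most $H$ equidistribute at scale $H^{-\beta}$ around almost every point of the real Grassmannian, when $\beta<\frac d{mn}$. Over function fields, the rational points of Grassmannians were counted by Thunder \cite{Thu} and Peyre \cite{Pey}. The triple equidistribution is due to Horesh and Paulin \cite{HP}, after \cite{HP0} for $d=2$. In this paper we determine its exact rate.

Let $K$ be the function field of a geometrically connected smooth projective curve $\mathbf C$ of genus $\gen$ over $\mathbb F_q$. Let $\zeta$ be its zeta function, with all places included. Put
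\[
b_k=\frac{q^{(k^2-1)(\gen-1)}}{q-1}\,\zeta(2)\cdots\zeta(k),\qquad
c=q^{mn(\gen-1)}\,\frac{b_mb_n}{b_d}.
\]
Fix a place $\nu$, with completion $K_\nu$, valuation ring $\OO_\nu$ and residue field of order $q_\nu$. Let $R_\nu$ be the ring of functions regular outside $\nu$. A \emph{primitive $m$-lattice} is a free submodule $\Lambda$ of rank $m$ of $R_\nu^d$ with free quotient. Its span $V_\Lambda$ lies in the Grassmannian $\Gr_{m,d}$ of $K_\nu^d$, and its annihilator $\Lambda^\perp$ is a primitive $n$-lattice in the dual of $R_\nu^d$. Suppose that $\Lambda$ has covolume $H=q_\nu^t$, normalized so that $R_\nu^m$ has covolume $1$. The isometry classes $\sh(\Lambda)$ and $\sh(\Lambda^\perp)$ then lie in $\Sh_m^t$ and $\Sh_n^t$, where
\[
\Sh^t_k=\GL_k(\OO_\nu)\backslash\{g\in\GL_k(K_\nu):|\det g|=q_\nu^t\}/\GL_k(R_\nu).
\]
Homotheties identify $\Sh_k^t$ with $\Sh_k^{t+k}$. When $\operatorname{lcm}(m,n)$ divides $t$, we recover the shapes of \cite{HP}. We endow all these spaces with the probability measures induced by Haar measures.

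Let $I$ be a nonzero ideal of $R_\nu$, and $\iota_I$ the number of free direct summands of rank $m$ of $(R_\nu/I)^d$. For a function $\Phi$ on $\Gr_{m,d}\times\Sh_m^t\times\Sh_n^t$, put
\[
\Err_{I,t}(\Phi)=\frac{\iota_I}{cH^d}\sum_\Lambda\Phi(V_\Lambda,\sh(\Lambda),\sh(\Lambda^\perp))-\int\Phi,
\]
where $\Lambda$ ranges over the primitive $m$-lattices of covolume $H=q_\nu^t$ contained in $R_\nu^m\times I^n$. Up to normalization,\footnote{The constant $c$ is computed independently below, and differs from the normalization printed in \cite{HP}. For $d=2$ and $\gen=0$, it gives the number $q^{2t+1}(1-q^{-2})$ of rational functions of degree $t\geq1$.} the effective form of the main theorem of Horesh and Paulin \cite[Theo.~1.2, Cor.~4.8]{HP} states that for some $\tau\in\,]0,\frac1{2d^2}]$ and every $\delta>0$,
\[
\Err_{I,t}(\Phi)\ll_{I,\delta}H^{-d(\tau-\delta)}\,\epsilon^{-1}\|\Phi\|_\infty.
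\]
There $\operatorname{lcm}(m,n)$ divides $t$, and $\Phi=f\otimes f_1\otimes f_2$, with $f$ constant on balls of radius $\epsilon$ and $f_1,f_2$ finitely supported. We know of no earlier improvement of this estimate. Our first result, a consequence of Theorem \ref{main}, gives its optimal form.

\begin{coro}\label{cor}
Let $d\geq3$ and $\tau=1/\max\{d,mn\}$. For all $t\geq0$, all $\epsilon\in\,]0,1]$, and every bounded $\Phi$ which is constant on balls of radius $\epsilon$ in its first variable, we have
\[
\Err_{I,t}(\Phi)\ll_I\min\{1,H^{-1}\epsilon^{-mn/d}\}\,\|\Phi\|_\infty\leq H^{-d\tau}\,\epsilon^{-1}\|\Phi\|_\infty.
\]
No larger $\tau$ is admissible, even for the covolumes and test functions of \cite{HP}.
\end{coro}

Our main result concerns all rational subspaces, whether or not their lattices are free, and is best stated with vector bundles. For a line bundle $\LL$ on $\mathbf C$, let $\Bun_k(\LL)$ be the set of isomorphism classes of bundles of rank $k$ with determinant isomorphic to $\LL$. By Siegel's mass formula (see \cite{HN,DR}),
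\begin{equation}\label{mass}
\mu(F)=\frac1{b_k\,\#\Aut F}
\end{equation}
is a probability measure on $\Bun_k(\LL)$. We also write $\mu$ for products of such measures.

For an effective divisor $D$, let $|D|=q^{\deg D}$, let $\omega(D)$ be the number of places in its support, and let $\Gr(D)$ be the set of free direct summands of rank $m$ of $\OO_D^d$. Let $\LL$ be a line bundle with $H=q^{\deg\LL}\geq1$. For $Z\in\Gr(D)$ and $y\in\Bun_m(\LL^{-1})\times\Bun_n(\LL)$, let $N(Z,y)$ be the number of subbundles $E\subset\OO^d$ with $E|_D=Z$ and $(E,\OO^d/E)\simeq y$. Define
\begin{equation}\label{disc}
\Disc(\LL,D)=\sum_{Z,\,y}\Big|\frac{N(Z,y)}{cH^d}-\frac{\mu(y)}{\#\Gr(D)}\Big|.
\end{equation}

\begin{theo}\label{main}
Let $d\geq3$.
\begin{enumerate}
\item There is a constant $C=C(K,d)$ such that, for all $\LL$ and $D$,
\[
C^{-1}\min\Big\{1,\frac{|D|^{mn/d}}H\Big\}\leq\Disc(\LL,D)\leq C^{1+\omega(D)}\min\Big\{1,\frac{|D|^{mn/d}}H\Big\}.
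\]
\item Along an arbitrary sequence of pairs $(\LL,D)$, we have $\Disc(\LL,D)\to0$ if and only if $\#\Gr(D)/H^d\to0$.
\end{enumerate}
\end{theo}

Thus equidistribution holds exactly when the mean number of subspaces in a residue class tends to infinity. Since $\#\Gr(D)/|D|^{mn}$ is unbounded, Assertion (2) shows that the upper constant in Assertion (1) cannot be independent of $D$.

Our lower bound comes from the cusps of the spaces of shapes. The next result shows that for $m,n\geq2$ and $d\geq5$, the order $1/H$ is already attained by each individual pair of shapes. We write $N(y)$ for $N(Z,y)$ when $D=0$.

\begin{theo}\label{second}
Let $d\geq3$ and $(m,n)\neq(2,2)$. There exist $\theta>1$ and $c_1\in\mathbb R$, given by Equation \eqref{c1}, such that
\[
N(y)=cH^d\mu(y)\Big(1+\frac{c_1}H+O(H^{-\theta})\Big)
\]
whenever both components of $y$ stay in a fixed finite set up to twists by line bundles. If $m,n\geq2$, then $c_1\neq0$. Otherwise $c_1=0$, and every $\theta<\frac{2d-1}{2d-2}$ is admissible.
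\end{theo}

The case $d=2$ is treated in Appendix \ref{app}. We do not compute the second order term when $m=n=2$, and we do not consider the nondiscrete refinement of the shapes in \cite[Theo.~4.7]{HP}.

The proof uses a Hecke modification to turn the congruence modulo $D$ into a transversality condition, in a bundle whose law is dominated by the Haar measure (Subsection \ref{corr}). This is an analogue of the rescaling by a diagonal flow in \cite{HS}. We are then left with a mean estimate for the density of a random extension of two bundles (Section \ref{moduli}). We compute the component of this density along the counting functions of line subbundles by the moment method of Siegel and Rogers \cite{Rog}. We bound the remaining component by Hecke operators, using the classification of the automorphic spectrum in the spirit of Clozel and Ullmo \cite{CU}.

\section{Background definitions and notation}

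The duality $E\mapsto(\OO^d/E)^*$ exchanges $m$ and $n$ in all our statements, so \emph{we assume from now on that $m\geq n$}. Implied constants depend only on $K$, $\nu$, $d$ and an arbitrarily small $\eta>0$, unless stated otherwise.

\subsection{On bundles over global function fields}

Let $h$ be the class number of $K$. We identify reduced effective divisors with finite sets of places. For such a set $S$ and $L\in\Pic\mathbf C$, we have
\begin{equation}\label{RH}
\sum_{A\text{ reduced},\ A\cap S=\emptyset,\ \OO(A)\simeq L}(-1)^{\omega(A)}\ll4^{\omega(S)}\,q^{(1/2+\eta)\deg L}.
\end{equation}
Indeed, for a unitary character $\psi$ of $\Pic\mathbf C$, Weil's Riemann hypothesis shows that the product $\prod_{v\notin S}(1-\psi(v)q_v^{-s})$ extends holomorphically to $\operatorname{Re}s\geq\frac12+\eta$, where it is $O(4^{\omega(S)})$. Cauchy's formula and the orthogonality of characters give Equation \eqref{RH}.

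We write $\chi(F,F')=\dim\Hom(F,F')-\dim\Ext^1(F,F')$, which is given by the Riemann--Roch formula. For $F$ of rank $k$, let $\sigma_1(F)\geq\dots\geq\sigma_k(F)$ be its Harder--Narasimhan slopes, with multiplicities. They lie in $\frac1{k!}\ZZ$. Put $\spr(F)=\sum_{i<j}(\sigma_i(F)-\sigma_j(F))$.

\begin{lemm}\label{slopes}
Let $k\leq d$.
\begin{enumerate}
\item The set of $F\in\Bun_k(\LL)$ with prescribed slopes has measure $\ll q^{-\spr(F)}$.
\item If $k\geq2$ and $u\geq0$, the set of $F\in\Bun_k(\LL)$ with $k\sigma_1(F)-\deg F>u$ has measure $\ll q^{-u}$, and it contains a point of measure $\gg q^{-u}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The sum of $1/\#\Aut F$ over the bundles with Harder--Narasimhan quotients $F_1,\dots,F_l$ is $\prod_i(\#\Aut F_i)^{-1}\prod_{i<j}q^{-\chi(F_j,F_i)}$ (see \cite{DR}). We have $\sum_{i<j}\chi(F_j,F_i)=\spr(F)+O(1)$. Summing over the $F_i$ with Equation \eqref{mass} gives (1).

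Since $\spr(F)=(k\sigma_1-\deg F)+\sum_{2\leq i<j}(\sigma_i-\sigma_j)$, the upper bound in (2) follows by summing geometric series. For the lower bound, take a sum of line bundles $F=L_1\oplus\dots\oplus L_k$ with determinant $\LL$. Choose $\deg L_1$ minimal subject to $k\deg L_1-\deg\LL>u$, and the other degrees within $1$ of each other. Then $\dim\End F\leq u+O(1)$.
\end{proof}

\subsection{Partial lattices as subbundles}\label{dict}

A rational subspace of $K^d$ determines a subbundle $E$ of $\OO^d$. It is obtained by gluing the module $\Lambda$ of integral points of the subspace to the unit ball of $V_\Lambda$. By Steinitz's theorem, $\Lambda$ is a primitive $m$-lattice of covolume $q_\nu^t$ if and only if $\det E\simeq\OO(-t\nu)$.

The same gluing identifies $\Sh_k^t$ with $\Bun_k(\OO(-t\nu))$. The measures agree, both being inversely proportional to the order of the automorphism group. The shapes $\sh(\Lambda)$ and $\sh(\Lambda^\perp)$ become the classes of $E$ and $(\OO^d/E)^*$. The closed balls of radius $q_\nu^{-j}$ in $\Gr_{m,d}$ are the fibres of the reduction map to $\Gr(j\nu)$ (see \cite[\S3.1]{HP}). Finally, the condition $\Lambda\subset R_\nu^m\times I^n$ prescribes the restriction of $E$ to the divisor $D_I$ of $I$.

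\subsection{Level structures and mean values}

Let $S$ be a finite set of places and $\MM$ a line bundle. Consider the pairs $x=(V,W)$, where $V\in\Bun_d(\MM)$ and $W=(W_v)_{v\in S}$ is a family of $n$-dimensional subspaces of the fibres $V|_v$. Let $X=X(\MM,S)$ be the set of their isomorphism classes, with the probability measure
\[
\mu(x)=(b_d\,\#\Gr(S)\,\#\Aut x)^{-1}.
\]
In other words, $V$ has law $\mu$ and $W$ is uniform. Put $\kappa_v=q_v^{mn}/\#\Gr(v)$ and $\kappa_S=\prod_{v\in S}\kappa_v$. The number $\kappa_v$ is the probability that $W_v$ is a complement of a given $m$-dimensional subspace. We have $\frac14\leq\kappa_v\leq1$ and $\kappa_v=1-q_v^{-1}+O(q_v^{-2})$. If $D$ has support $S$, then $\#\Gr(D)=|D|^{mn}/\kappa_S$.

Let $\Ad$ be the adele ring of $K$ and $G=\GL_d$. Let $\mathbf K_S\subset\prod_vG(\OO_v)$ consist of the matrices whose upper right $m\times n$ block vanishes modulo each $v\in S$. To $g\in G(\Ad)$ we attach the bundle with local lattices $g_v\OO_v^d$, and the images $W_v$ of $g_v(0\oplus\OO_v^n)$. This identifies $G(K)\backslash G(\Ad)/\mathbf K_S$ with the union of the sets $X(\MM,S)$, and a Haar measure induces $\mu$ on each of them. If $g_0$ represents a point of $X$, the map $g\mapsto gg_0$ sends the invariant probability measure of $\SL_d(K)\backslash\SL_d(\Ad)$ to $\mu$.

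For $B\subset S$, let $V[B]\subset V$ be the sheaf of sections whose value at each $v\in B$ lies in $W_v$. It is obtained by a right translation in $G(\Ad)$. Hence it has law $\mu$ on $\Bun_d(\MM(-mB))$.

We use Weil's adelic form of Siegel's mean value theorem \cite[\S3.4]{Wei}. Give mass $1$ to $\SL_k(K)\backslash\SL_k(\Ad)$ and to $\Ad/K$. For $j<k$ and compact sets $\Omega_1,\dots,\Omega_j\subset\Ad^k$, we have
\begin{equation}\label{weil}
\int\#\{(\xi_1,\dots,\xi_j)\in(K^k)^j\text{ independent}:\xi_i\in g\Omega_i\}\,dg=\prod_i\operatorname{vol}(\Omega_i).
\end{equation}
The unfolding is the same for every $j<k$: the independent tuples form one orbit of $\SL_k$, their complement has codimension at least $2$, and both $\SL_k$ and the stabilizer have Tamagawa number $1$.

In particular, for a line bundle $L$ and $k\geq2$, the mean of $\#\Hom(L,F)-1$ over $F\in\Bun_k(\LL)$ is $q^{\chi(L,F)}$. Put
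\[
\Delta(L,F)=\#\Hom(L,F)-1-q^{\chi(L,F)}.
\]
Then $\Delta(L,F)\geq-\min\{1,q^{\chi(L,F)}\}$. For fixed $F$, equality holds for all but finitely many $L$. Therefore
\begin{equation}\label{delta}
\Delta(L,F)\ll_F\min\{1,q^{\chi(L,F)}\}\quad\text{and}\quad\int|\Delta(L,F)|\,d\mu(F)\ll\min\{1,q^{\chi(L,F)}\}.
\end{equation}
The second bound holds for $k\geq2$ because $\Delta$ has mean zero. For $k=1$, it is the first bound with $F=\OO$.

\section{Random extensions in the moduli spaces of bundles}\label{moduli}

In this section, we fix $S$ and two line bundles $\LL_1,\LL_2$. We put $\MM=\LL_1\otimes\LL_2$, $X=X(\MM,S)$, $Y=\Bun_m(\LL_1)\times\Bun_n(\LL_2)$ and
\[
\bar\sigma=\frac{\deg\MM}d,\qquad T=m\bar\sigma-\deg\LL_1=\deg\LL_2-n\bar\sigma,\qquad H=q^T.
\]
We write $a\lesssim b$ for $|a|\leq C^{1+\omega(S)}b$, where $C$ depends only on $K,d,\eta$.

\subsection{The density of a random extension}

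Let $y=(E,Q)\in Y$. A class in $\Ext^1(Q,E(-S))$ amounts to an extension $V$ of $Q$ by $E$, together with a complement $W_v$ of $E|_v$ in $V|_v$ for each $v\in S$. The corresponding extension of $Q$ by $E(-S)$ is $V[S]$. Let $\phi_y\,\mu$ be the image in $X$ of the uniform probability measure on $\Ext^1(Q,E(-S))$. The density $\phi_y$ has finite support.

For $B\subset S$, the map $\Ext^1(Q,E(-S))\to\Ext^1(Q,E(-B))$ is onto. So under $\phi_y\,\mu$, the bundle $V[B]$ is a uniformly random extension of $Q$ by $E(-B)$.

For $x=(V,W)$, let $N(x,y)$ be the number of subbundles of $V$ that are isomorphic to $E$, have quotient isomorphic to $Q$, and are complementary to $W_v$ at each $v\in S$. The first assertion below is a version of Riedtmann's formula \cite{Rie}.

\begin{lemm}\label{ext}
\begin{enumerate}
\item We have $N(x,y)=c\,\kappa_SH^d\mu(y)\,\phi_y(x)$.
\item We have $\phi_y(V,W)\leq b_d\,\kappa_S^{-1}\,\#\Aut V$.
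\item The mean of $\Delta(L,V)$ over the classes in $\Ext^1(Q,E)$ is
\begin{equation}\label{mean}
\#\Hom(L,E)-1+q^{\chi(L,E)}\Delta(L,Q).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
(1) There are $N(x,y)\,\#\Aut E\,\#\Aut Q$ exact sequences $0\to E\to V\to Q\to0$ in which $E$ is complementary to $W$. The group $\Aut x$ acts on them with stabilizers isomorphic to $\Hom(Q,E(-S))$. Its orbits are the extension classes that give $x$. Hence
\[
N(x,y)\,\frac{\#\Aut E\,\#\Aut Q}{\#\Aut x}=\phi_y(x)\,\mu(x)\,q^{-\chi(Q,E(-S))}.
\]
The claim follows, since $q^{-\chi(Q,E(-S))}=H^d|S|^{mn}q^{mn(\gen-1)}$.

(2) Given the extension of $Q$ by $E$, the family $W$ is uniform among $|S|^{mn}$ choices. At most $\#\Aut V/\#\Aut x$ of these give $x$.

(3) A nonzero map $L\to Q$ induces a surjection $\Ext^1(Q,E)\to\Ext^1(L,E)$. It therefore lifts to $V$ with probability $1/\#\Ext^1(L,E)$, and it then has $\#\Hom(L,E)$ lifts. So the mean of $\#\Hom(L,V)$ is $\#\Hom(L,E)+q^{\chi(L,E)}(\#\Hom(L,Q)-1)$.
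\end{proof}

\subsection{The counting functions of line subbundles}

For $L\in\Pic\mathbf C$ and $B\subset S$, let $N_{L,B}(V,W)$ be the number of line subbundles $L'\simeq L$ of $V$ such that $\{v\in S:L'|_v\subset W_v\}=B$. Let $\overline N_{L,B}$ be its mean on $X$, and put
\[
M_{L,B}=N_{L,B}-\overline N_{L,B},\qquad r=r(L,B)=q^{\chi(L,V[B])/d}.
\]
As $L$ varies, $r$ runs $h$ times through a geometric progression of ratio $q$.

\begin{lemm}\label{lines}
\begin{enumerate}
\item The ratio $\overline N_{L,B}/r^d$ does not depend on $L$. It is at least $\frac{2^{-\omega(S)}}{(q-1)\zeta(d)}$, with equality if $S=\emptyset$.
\item We have $\|M_{L,B}\|_1\lesssim\min\{r^d,r^{1/2+\eta}\}$. The same bound holds for $M_{L,B}(x)$, with a constant depending on $x$.
\item If $m\geq2$, then $\sum_y\mu(y)\,|\langle\phi_y,M_{L,B}\rangle|\lesssim r^m/H$.
\item If $d\geq3$, the functions $M_{L,B}$ are pairwise orthogonal in $L^2(X)$, and $\|M_{L,B}\|_2^2=\overline N_{L,B}$.
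\end{enumerate}
\end{lemm}

\begin{proof}
The integer $(q-1)N_{L,B}$ counts the maps $L\to V$ that send a local generator of $L$ at $v$ into $V\smallsetminus V(-v)$ if $v\notin S$, into $V\smallsetminus V[v]$ if $v\in S\smallsetminus B$, and into $V[v]\smallsetminus V(-v)$ if $v\in B$. For $B'\subset S$, put $V_{B,B'}=V[B\triangle B'](-(B\cap B'))$, which is a subsheaf of $V[B]$. By inclusion-exclusion,
\[
(q-1)N_{L,B}=\sum_{B'\subset S}\sum_A(-1)^{\omega(B')+\omega(A)}\big(\#\Hom(L(A),V_{B,B'})-1\big),
\]
where $A$ ranges over the reduced divisors disjoint from $S$. Taking means gives
\[
(q-1)\overline N_{L,B}=r^d\prod_{v\notin S}(1-q_v^{-d})\prod_{v\in S\smallsetminus B}(1-q_v^{-m})\prod_{v\in B}(1-q_v^{-n}),
\]
which proves (1). By subtraction,
\begin{equation}\label{sieve}
(q-1)M_{L,B}=\sum_{B'\subset S}\sum_A(-1)^{\omega(B')+\omega(A)}\Delta(L(A),V_{B,B'}).
\end{equation}
Let us group the divisors $A$ by class. Equations \eqref{RH} and \eqref{delta} give
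\[
\|M_{L,B}\|_1\lesssim\sum_{j\geq0}q^{j(1/2+\eta)}\min\{1,r^dq^{-jd}\},
\]
and likewise at each fixed $x$. This proves (2).

Under $\phi_y\,\mu$, the bundle $V_{B,B'}$ is a uniformly random extension of $Q(-(B\cap B'))$ by $E(-(B\cup B'))$. Apply Equation \eqref{mean} to these twists, then average over $E$ by Equation \eqref{weil} and over $Q$ by Equation \eqref{delta}. We get
\[
\sum_y\mu(y)\,|\langle\phi_y,\Delta(L(A),V_{B,B'})\rangle|\ll|A|^{-m}q^{\chi(L,E(-B))}.
\]
Moreover $\chi(L,E(-B))-\frac md\chi(L,V[B])=-T-\frac{mn}d\deg B\leq-T$. Since $\sum_A|A|^{-m}$ converges, Equation \eqref{sieve} gives (3).

Distinct line subbundles are generically independent. Hence by Equation \eqref{weil} with $j=2$, the pairs of distinct subbundles contribute $\overline N_{L,B}\overline N_{L',B'}$ to the mean of $N_{L,B}N_{L',B'}$. The diagonal pairs contribute $\overline N_{L,B}$ if $(L,B)=(L',B')$, and nothing otherwise. This proves (4).
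\end{proof}

Assume that $d\geq3$ until the appendix. Let $\mathcal H\subset L^2(X)$ be the orthogonal complement of the constants and of all the functions $M_{L,B}$. We have an orthogonal decomposition
\begin{equation}\label{dec}
\phi_y=1+\phi'_y+\phi''_y,\qquad\phi'_y=\sum_{L,B}\frac{\langle\phi_y,M_{L,B}\rangle}{\overline N_{L,B}}\,M_{L,B},\qquad\phi''_y\in\mathcal H.
\end{equation}
Since $m\geq2$, Lemma \ref{lines} with $\eta=\frac14$ gives
\begin{equation}\label{first}
\sum_y\mu(y)\,\|\phi'_y\|_1\lesssim\frac1H\sum_{L,B}\min\{r^m,r^{3/4-n}\}\lesssim\frac1H.
\end{equation}

\subsection{Hecke operators on the orthogonal complement}

Let $w$ be a place outside $S$ of least degree, with uniformizer $\pi_w$. By the prime number theorem for $K$, we have $q_w\lesssim1$. The space $G(K)\pi_w^{\ZZ}\backslash G(\Ad)/\mathbf K_S$ is a finite union of sets $X(\MM',S)$. We extend functions on $X$ to this space by zero.

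The Satake isomorphism attaches a Hecke operator $\mathsf T_p$ at $w$ to each symmetric Laurent polynomial $p(z_1,\dots,z_d)$. The $i$-th elementary symmetric polynomial acts as $q_w^{-i(d-i)/2}$ times the sum over the modifications $V\subset V'\subset V(w)$ with $V'/V$ of length $i$.

For a partition $\lambda=(\lambda_j)$ of $d$, let $\rho_\lambda\in\mathbb R^d$ be the nonincreasing rearrangement of the union of the strings $\frac{\lambda_j-1}2,\frac{\lambda_j-3}2,\dots,\frac{1-\lambda_j}2$. Put $\rho=\rho_{(d)}$. We call $\lambda$ \emph{small} if all its parts are at most $d-2$.

\begin{lemm}\label{spec}
For $f\in\mathcal H$, we have $\|\mathsf T_pf\|_2\leq\|f\|_2\max|p(z)|$, where the maximum is over the $z$ such that $(\log_{q_w}|z_i|)_i=\rho_\lambda$ for some small $\lambda$.
\end{lemm}

\begin{proof}
We use three results on automorphic forms over $K$.
\begin{itemize}
\item The space $L^2(G(K)\pi_w^{\ZZ}\backslash G(\Ad))$ is a Hilbert sum of subspaces indexed by the classes of discrete unitary automorphic representations $\pi=\bigotimes\pi_i$ of Levi subgroups $\prod\GL_{d_i}$. Each subspace is a direct integral of representations induced from unramified unitary twists of $\pi$. It is topologically spanned by the wave packets, that is, the integrals of the Eisenstein series of these twists against trigonometric polynomials (Langlands, Morris; see \cite[Chap.~VI]{MW2}).
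\item Each $\pi_i$ is the irreducible quotient of the representation induced from
\[
\pi'|\det|^{(b-1)/2}\otimes\dots\otimes\pi'|\det|^{(1-b)/2},
\]
where $\pi'$ is a unitary cuspidal representation of $\GL_a$ and $ab=d_i$ \cite{MW1}.
\item If $\pi'$ is unramified at $w$, its Satake parameters have modulus $1$ \cite[Th\'eo.~VI.10]{Laf}.
\end{itemize}
Hence $\mathsf T_p$ acts on the $\mathbf K_S$-invariant part of each subspace through scalars $p(z)$ with $(\log_{q_w}|z_i|)_i=\rho_\lambda$, where each $\pi_i$ contributes $a$ parts equal to $b$ to $\lambda$. Since $d\geq3$, this partition is small unless $\pi$ is a character of $G$ or of $\GL_1\times\GL_{d-1}$. It remains to check that $f$ is orthogonal to these subspaces.

The $\mathbf K_S$-invariant characters of $G$ are constant on $X$. Consider a $\mathbf K_S$-invariant Eisenstein series induced from a character of the stabilizer of a line. Its restriction to $X$ is a linear combination, over $B\subset S$, of the series $\sum_L\psi(L)r^{-s}N_{L,B}$, where $\psi$ is a unitary character of $\Pic\mathbf C$. These series converge for $\operatorname{Re}s>d$, and the unitary axis is $\operatorname{Re}s=\frac d2$.

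In the terms with $r\geq1$, write $N_{L,B}=M_{L,B}+\overline N_{L,B}$. The geometric series $\sum_{r\geq1}\psi(L)r^{-s}\overline N_{L,B}$ continues to $-\sum_{r<1}\psi(L)r^{-s}\overline N_{L,B}$ for $\operatorname{Re}s<d$. By the pointwise bound in Lemma \ref{lines} (2), the continuation of the whole series to $1<\operatorname{Re}s<d$ is therefore $\sum_L\psi(L)r^{-s}M_{L,B}$. Integration against a trigonometric polynomial selects finitely many values of $\deg L$. So the wave packets restrict to finite linear combinations of the $M_{L,B}$, which are orthogonal to $f$.
\end{proof}

For $y=(E,Q)$, let $\sigma\in\mathbb R^d$ be the list of the numbers $\sigma_i(E)-\bar\sigma$, followed by the numbers $\sigma_j(Q)-\bar\sigma$. A superscript $+$ denotes the nonincreasing rearrangement of a vector. Put $\Pi_\lambda(\sigma)=(1+\|\sigma\|)^{d^2}$, except that
\[
\Pi_{(2,2)}(\sigma)=(1+\sigma_1^+-\sigma_2^+)(1+\sigma_3^+-\sigma_4^+).
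\]

\begin{prop}\label{rest}
For every $y\in Y$, we have $\displaystyle\|\phi''_y\|_2\lesssim q^{\langle\rho,\sigma\rangle}\max_{\lambda\text{ small}}\Pi_\lambda(\sigma)\,q^{\langle\rho_\lambda,\sigma^+\rangle}$.
\end{prop}

\begin{proof}
It suffices to bound $\langle f,\phi_y\rangle$ for $f\in\mathcal H$ of norm $1$.

\smallskip\noindent\textbf{Step 1: constant terms.}
Cut the Harder--Narasimhan filtrations of $E$ and $Q$ wherever two consecutive slopes differ by more than $2\gen$. Let $\mathbf F=(F_1,\dots,F_l)$ be the resulting subquotients, those of $E$ coming first, and let $d_1,\dots,d_l$ be their ranks. The slopes of each $F_j$ differ by $O(1)$.

Let $P$ be the upper triangular parabolic subgroup of type $(d_1,\dots,d_l)$, with unipotent radical $U$. The constant term $f_P(g)=\int_{U(K)\backslash U(\Ad)}f(ug)\,du$, restricted to the Levi subgroup, is a function of tuples of bundles of ranks $d_j$. It is the mean of $\langle f,\phi_{y'}\rangle$ over the pairs $y'$ obtained by taking random iterated extensions within the first $m$ coordinates and within the last $n$. For our tuple, all these extensions split by Serre duality. Hence
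\[
\langle f,\phi_y\rangle=f_P(\mathbf F).
\]
Put $\mathsf Cf=\delta_P^{-1/2}f_P$, where $\delta_P(\mathbf F)=\prod_{i<j}q^{d_j\deg F_i-d_i\deg F_j}$ is the modulus character. Note that $\delta_P(\mathbf F)^{1/2}\asymp q^{\langle\rho,\sigma\rangle}$.

The Hecke algebra of the Levi subgroup at $w$ consists of the Laurent polynomials invariant under $\mathfrak S=\prod_j\mathfrak S_{d_j}$. By the transitivity of the Satake transform, we have $\mathsf C(\mathsf T_pf)=p\cdot\mathsf Cf$ for symmetric $p$. If $a\in\ZZ^d$ has constant value $a_{(j)}$ on the $j$-th block, then the monomial $z^a$ acts by twisting the $j$-th bundle by $a_{(j)}w$.

\smallskip\noindent\textbf{Step 2: bounded tuples.}
Call a tuple \emph{bounded} if all its slopes are $\bar\sigma+O(\deg w)$. The slopes of any iterated extension $V$ of such a tuple lie in the same range. Thus $\Hom(V,V(-jw))=0$ for some $j=O(1)$, and $\#\Aut V\leq q_w^{jd^2}\lesssim1$. By Lemma \ref{ext} (2), the corresponding densities $\phi_{y'}$ are $\lesssim1$. Also $\delta_P^{\pm1}\lesssim1$ on bounded tuples. Hence, for every square integrable $f'$ and every bounded tuple $\mathbf F'$,
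\begin{equation}\label{bdd}
\mathsf Cf'(\mathbf F')\lesssim\|f'\|_2.
\end{equation}

\smallskip\noindent\textbf{Step 3: reduction to bounded tuples.}
Choose $a\in\ZZ^d$, constant on the blocks, with $a\deg w=\sigma+O(\deg w)$. The tuple $\mathbf F^0=(F_j(-a_{(j)}w))_j$ is bounded. For $b\in\ZZ^d$, consider the symmetric Laurent polynomial
\[
p_b(z)=\det(z_j^{b_i})\Big/\prod_{i<j}(z_i-z_j).
\]
Expand $\prod_{i<j}(\xi_i-z_j)=\sum_b\xi^be_b(z)$; this finite sum depends only on $d$. The product vanishes when $\xi$ is a nontrivial permutation of $z$. Multiplying it by $\xi^a$ and taking the alternating sum over all permutations $\xi$ of $z$, we obtain
\[
z^a=\sum_bp_{a+b}(z)\,e_b(z).
\]
Since $z^a$ is $\mathfrak S$-invariant, we may replace $e_b$ by its average $\bar e_b$ under $\mathfrak S$. Therefore
\[
\mathsf Cf(\mathbf F)=\sum_b\big(\bar e_b\cdot\mathsf C(\mathsf T_{p_{a+b}}f)\big)(\mathbf F^0).
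\]
Each $\bar e_b$ is a fixed polynomial in the elementary Hecke operators of the blocks. Its action at $\mathbf F^0$ involves $\lesssim1$ bounded tuples, with coefficients $\lesssim1$. By Equation \eqref{bdd},
\[
\langle f,\phi_y\rangle\lesssim q^{\langle\rho,\sigma\rangle}\max_b\|\mathsf T_{p_{a+b}}f\|_2.
\]

\smallskip\noindent\textbf{Step 4: characters.}
By Weyl's character formula, $p_{a+b}$ is either zero or, up to sign, the character of an irreducible representation of $\GL_d(\mathbb C)$ with highest weight $\ell=a^++O(1)$. At a point $z$ as in Lemma \ref{spec}, each weight has modulus at most $q_w^{\langle\rho_\lambda,\ell\rangle}\lesssim q^{\langle\rho_\lambda,\sigma^+\rangle}$. The dimension is $\ll(1+\|\sigma\|)^{d^2}$.

When $\lambda=(2,2)$, we have $\rho_\lambda=(\frac12,\frac12,-\frac12,-\frac12)$, and we use instead that the representation is a quotient of the parabolic Verma module for $\GL_2\times\GL_2$. The sum of the moduli of the weights of this module is
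\[
(1-q_w^{-1})^{-4}(1+\ell_1-\ell_2)(1+\ell_3-\ell_4)\,q_w^{\langle\rho_\lambda,\ell\rangle}.
\]
The result now follows from Lemma \ref{spec}.
\end{proof}

\subsection{The mean distance to the Haar measure}

The following estimate is the key result of the paper.

\begin{theo}\label{key}
If $d\geq3$ and $H\geq1$, then $\displaystyle\II(Y,S):=\sum_{y\in Y}\mu(y)\,\|\phi_y-1\|_1\lesssim\frac1H$.
\end{theo}

We call $y=(E,Q)$ \emph{good} if $\sigma_1(E)\leq\bar\sigma\leq\sigma_n(Q)$. In that case, the first $n$ entries of $\sigma^+$ are nonnegative with sum $T$, and the last $m$ are nonpositive with sum $-T$.

\begin{lemm}\label{cut}
Let $\lambda$ be small, and exclude the case $m=n=2$, $\lambda=(2,2)$. There exists $\theta_\lambda>1$, depending only on $m,n,\lambda$, such that $\langle\rho-\rho_\lambda,\sigma^+\rangle\geq\theta_\lambda T$ for every good $y$.
\end{lemm}

\begin{proof}
Consecutive entries of $\rho_\lambda$ differ by at most $1$. So $\alpha=\rho-\rho_\lambda$ is nonincreasing, and its entries have sum zero. Put $e=2(\alpha_1+\dots+\alpha_n)$. Chebyshev's sum inequality, applied to the first $n$ and to the last $m$ coordinates, gives
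\[
\langle\alpha,\sigma^+\rangle\geq\frac e2\Big(\frac1n+\frac1m\Big)T=\frac{de}{2mn}\,T.
\]
We must show that $e>2mn/d$.

Let $n_j$ be the number of entries of the $j$-th string among the first $n$ coordinates of $\rho_\lambda$, and let $m_j=\lambda_j-n_j$. Then $e=mn-\sum_jm_jn_j$. Partition the vertices of the complete bipartite graph $K_{m,n}$ into classes, the $j$-th one having $m_j$ and $n_j$ vertices on the two sides. Then $e$ is the number of edges joining distinct classes.

If $n=1$, at least two vertices lie outside the class of the central vertex, so $e\geq2>2m/d$. If $n\geq2$, group the classes into two sets with at least two vertices each, which is possible since $\lambda$ is small. If one set misses a side of the graph, then $e\geq2n>2mn/d$. Otherwise, for some $0<m'<m$ and $0<n'<n$,
\[
e\geq m'(n-n')+n'(m-m')\geq d-2.
\]
For $d\geq5$, this exceeds $d/2\geq2mn/d$. If $m=n=2$ and $\lambda\neq(2,2)$, there are at least three classes, so $e\geq3>2$.
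\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{slopes} (2), applied to $E$ and, if $n\geq2$, to $Q^*$, the pairs that are not good have measure $\ll1/H$. They contribute $\ll1/H$, since $\|\phi_y-1\|_1\leq2$. By Equations \eqref{dec} and \eqref{first}, it remains to bound $\sum_{y\text{ good}}\mu(y)\|\phi''_y\|_2$.

For good $y$, we have
\[
2\langle\rho,\sigma\rangle=\spr(E)+\spr(Q)-dT,\qquad2\langle\rho,\sigma^+\rangle=\spr(E)+\spr(Q)+dT.
\]
So Proposition \ref{rest} reads
\begin{equation}\label{good}
\|\phi''_y\|_2\lesssim q^{\spr(E)+\spr(Q)}\max_{\lambda\text{ small}}\Pi_\lambda(\sigma)\,q^{-\langle\rho-\rho_\lambda,\sigma^+\rangle}.
\end{equation}
By Lemma \ref{slopes} (1), it follows that
\[
\sum_{y\text{ good}}\mu(y)\,\|\phi''_y\|_2\lesssim\sum_{\lambda\text{ small}}\ \sum_\sigma\Pi_\lambda(\sigma)\,q^{-\langle\rho-\rho_\lambda,\sigma^+\rangle},
\]
where $\sigma$ ranges over the $O((1+T)^d)$ slope vectors of good pairs. When Lemma \ref{cut} applies, the inner sum is $\ll(1+T)^{d+d^2}H^{-\theta_\lambda}\ll1/H$.

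In the excluded case, we have $\rho-\rho_\lambda=(1,0,0,-1)$. The vector $\sigma$ is determined by the integers $i=\spr(E)$ and $j=\spr(Q)$, and the inner sum is at most
\[
\sum_{i,j\geq0}(1+i)(1+j)\,q^{-T-(i+j)/2}\ll\frac1H.\qedhere
\]
\end{proof}

\section{Joint equidistribution of primitive partial lattices}

\subsection{The correspondence between congruence and transversality}\label{corr}

We keep the notation $Y,\MM,H$ of Section \ref{moduli}. For $V\in\Bun_d(\MM)$, define $\Disc(V,Y,D)$ as in Equation \eqref{disc}, with $V$ instead of $\OO^d$ and with $y\in Y$. Let $S$ be the support of $D$, and put
\[
Y'=\Bun_m(\LL_1)\times\Bun_n(\LL_2(-nD)).
\]
The parameter attached to $Y'$ is $H'=q^{T'}=H|D|^{-mn/d}$.

For a free direct summand $Z$ of rank $m$ of $V|_D$, let $V'$ be the preimage of $Z$ in $V$. The image $Z'$ of $V(-D)$ in $V'|_D$ is a free direct summand of rank $n$. Put $x_Z=(V',Z'|_S)\in X(\MM(-nD),S)$.

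\begin{lemm}\label{hecke}
For every $d\geq2$, we have
\[
\Disc(V,Y,D)=\frac1{\#\Gr(D)}\sum_Z\sum_{y'\in Y'}\mu(y')\,|\phi_{y'}(x_Z)-1|.
\]
When $Z$ is uniform, the law of $x_Z$ is at most $\mu(V)^{-1}\mu$. In particular,
\[
\Disc(V,Y,D)\leq\mu(V)^{-1}\,\II(Y',S).
\]
\end{lemm}

\begin{proof}
Let $v$ be a place of multiplicity $j\geq1$ in $D$, with uniformizer $\pi_v$. Choose coordinates in which $V=\OO_v^m\oplus\OO_v^n$ and $Z$ is the reduction of the first factor. Then $V'=\OO_v^m\oplus\pi_v^j\OO_v^n$, and $Z'$ is the reduction of the second factor.

A subspace reduces to $Z$ in $V$ exactly when it is the graph of a matrix with entries in $\pi_v^j\OO_v$. This is also the condition for it to be complementary to $Z'|_v$ in $V'$. When this holds at every $v\in S$, the subspace cuts out the same bundle $E$ in $V$ and in $V'$, and $V'/E=(V/E)(-D)$. Hence $N(Z,(E,Q))=N(x_Z,(E,Q(-D)))$. The first formula follows from Lemma \ref{ext} (1), since $\kappa_S{H'}^d=H^d/\#\Gr(D)$.

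The map $(V,Z)\mapsto(V',Z')$ is an equivalence of groupoids, since $V(-D)$ is the preimage of $Z'$ in $V'$. It therefore preserves the measures proportional to $1/\#\Aut$. So if $V$ has law $\mu$ and $Z$ is uniform, then $x_Z$ has law $\mu$. Conditioning on $V$ gives the second claim.
\end{proof}

\subsection{The main statement and its proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
If $H'\geq1$, Lemma \ref{hecke} and Theorem \ref{key} give
\begin{equation}\label{upper}
\Disc(V,Y,D)\leq\mu(V)^{-1}C^{1+\omega(D)}\,\frac{|D|^{mn/d}}H.
\end{equation}
Take $V=\OO^d$ and $(\LL_1,\LL_2)=(\LL^{-1},\LL)$. The case $D=0$ shows that there are $O(H^d)$ subbundles in all. Hence $\Disc(\LL,D)\ll1$ for every $D$, and the upper bound follows.

By Lemmas \ref{hecke} and \ref{slopes} (2), there is a constant $u_0=u_0(K,d)\geq0$ such that $\sigma_1(V')\leq\frac{\deg V'}d+u_0$ for at least half of the classes $Z$. For such $Z$, no bundle $E$ with $m\sigma_1(E)-\deg E>T'+mu_0$ embeds in $V'$. Hence $\phi_{y'}(x_Z)=0$ for the corresponding pairs $y'$. Since $m\geq2$, these pairs have measure $\gg\min\{1,1/H'\}$ by Lemma \ref{slopes} (2). The formula of Lemma \ref{hecke} gives the lower bound.
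\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\LL=\OO(t\nu)$ and $D=D_I+j\nu$, where $j$ is minimal with $q_\nu^{-j}\leq\epsilon$. By Subsection \ref{dict}, we have $|\Err_{I,t}(\Phi)|\leq\iota_I\Disc(\LL,D)\|\Phi\|_\infty$. This gives the first inequality. The second one is clear if $mn\leq d$. If $mn>d$, it follows from $\min\{1,u\}\leq u^{d/(mn)}$.

Suppose now that an exponent $\tau$ is admissible for the multiples $t$ of $\operatorname{lcm}(m,n)$. Let $f_2$ be the characteristic function of a fixed shape. By Lemma \ref{slopes} (2), there is a bundle $E\in\Bun_m(\LL^{-1})$ with $\sigma_1(E)>0$ and $\mu(E)\gg1/H$. It does not embed in $\OO^d$. Taking $f=1$ and $f_1$ the characteristic function of $E$, we find $\tau\leq1/d$.

Next, there are $O(H^d)$ lattices and $\asymp\epsilon^{-mn}$ balls of radius $\epsilon$. So for some $\epsilon\asymp H^{-d/(mn)}$, at least half of these balls contain no $V_\Lambda$. Let $f$ be the characteristic function of their union, and $f_1$ that of a fixed shape. Then $|\Err_{I,t}(\Phi)|\gg1$, which forces $\tau\leq1/(mn)$.
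\end{proof}

\subsection{Arbitrary congruence conditions}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Up to twists, there are only finitely many measured spaces $\Bun_k(\LL)$ for each $k$. They are infinite when $k\geq2$.

Suppose that $H^d\ll\#\Gr(D)$ along a subsequence. Then at least half of the classes $Z$ contain $O(1)$ subbundles. Each of these classes misses a set of pairs $y$ whose measure is bounded away from $0$. So $\Disc(\LL,D)$ does not tend to $0$.

For the converse, it suffices by Lemma \ref{hecke} to show that $\II(Y,S)\to0$ when $\kappa_SH^d\to\infty$, in the notation of Section \ref{moduli}. Note that then $H\to\infty$. Fix a large $R$, and put $S_0=\{v\in S:q_v\leq R\}$ and $S_1=S\smallsetminus S_0$. By Theorem \ref{key}, we have $\II(Y,S_0)\to0$. By Lemma \ref{ext} (1), the density $\phi^{S_0}_y$ of level $S_0$ is the mean of $\phi_y$ over $(W_v)_{v\in S_1}$.

It remains to bound $\sum_y\mu(y)\|\phi_y-\phi_y^{S_0}\|_1$. A set of pairs $(V,y)$ of measure $\varepsilon$ contributes at most $2(\varepsilon+\II(Y,S_0))$ to this sum. We may thus assume that $V$, $E$ and $Q$ lie in fixed finite sets up to twists. Implied constants may depend on these sets, but not on $R$. We fix $V$, $y$ and $(W_v)_{v\in S_0}$, and bound the variance of $\phi_y$ in $(W_v)_{v\in S_1}$.

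For two subbundles $E_1,E_2$ of $V$, let $p_v$ be the probability that $W_v$ is complementary to both. By Lemma \ref{ext} (1), the variance equals
\begin{equation}\label{var}
(c\,\kappa_{S_0}H^d\mu(y))^{-2}\sum_{E_1,E_2}\Big(\prod_{v\in S_1}\frac{p_v}{\kappa_v^2}-1\Big),
\end{equation}
where $E_1$ and $E_2$ range over a subset of the $O(H^d)$ subbundles of rank $m$ and determinant $\LL_1$. The diagonal contributes $O((\kappa_{S_0}\kappa_SH^d)^{-1})=o(1)$.

If $E_1|_v=E_2|_v$, then $p_v/\kappa_v^2=\kappa_v^{-1}\leq1+C/q_v$. Otherwise, the subspaces $W_v$ that are complementary to neither lie in the intersection of two distinct irreducible Schubert divisors. This intersection has codimension $2$ and bounded degree, so it has probability $O(q_v^{-2})$. Hence $p_v=2\kappa_v-1+O(q_v^{-2})=\kappa_v^2(1+O(q_v^{-2}))$. It follows that
\[
\prod_{v\in S_1}\frac{p_v}{\kappa_v^2}\leq\big(1+O(R^{-1})\big)\sum_{B\subset S_1\,:\;E_1|_B=E_2|_B}\frac{C^{\omega(B)}}{|B|}.
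\]

Let $E_1\neq E_2$. The exterior product of their Pl\"ucker vectors is a nonzero section of $\LL_1^{-2}\otimes\bigwedge^2(\bigwedge^mV)$. So $E_1$ and $E_2$ agree on a set of places of total degree $O(T)$, hence on $o(T)$ places. The terms with $|B|>H^{1/d}$ therefore contribute at most $H^{-1/d}(1+C)^{o(T)}=o(1)$ for each such pair.

If $|B|\leq H^{1/d}$, Equation \eqref{upper} shows that each class modulo $B$ contains $O(H^d/|B|)$ subbundles, since $C^{\omega(B)}\ll|B|$ and $2+\frac{mn}d\leq d$. So the nonempty $B$ in this range contribute in total
\[
\ll H^{2d}\sum_{\emptyset\neq B\subset S_1}C^{\omega(B)}|B|^{-2}\ll H^{2d}/R.
\]
Finally, $\kappa_{S_0}^{-1}\ll\log R$ by Mertens' estimate. The variance \eqref{var} is thus $\ll(\log R)^2/R+o(1)$. We conclude by letting $R\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\subsection{The second order term}

\begin{proof}[Proof of Theorem \ref{second}]
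Take $S=\emptyset$ and $V=\OO^d$, and write $M_L$ for $M_{L,\emptyset}$. Then $N(y)=cH^d\mu(y)\phi_y(V)$. We have $r=q^{\chi(L,\OO)}$, $q^{\chi(L,E)}=r^m/H$ and $q^{\chi(L,Q)}=r^nH$. Constants may now depend on the finite set in the statement.

For large $H$, the pair $y$ is good. Equation \eqref{good} and Lemma \ref{cut} give $\phi''_y(V)\ll H^{-\theta}$ for every $\theta<\min_\lambda\theta_\lambda$. When $n=1$, the proof of that lemma gives $\theta_\lambda\geq\frac d{d-1}$.

The mean \eqref{mean} equals
\[
-\frac{r^m}H+\big(\#\Hom(L,E)-1\big)+\frac{r^m}H\big(1+\Delta(L,Q)\big).
\]
The last two terms are $O(r^m/H)$. The first of them vanishes unless $r\gg H^{1/m}$, and the second vanishes unless $r\ll H^{-1/n}$. By Equations \eqref{sieve} and \eqref{RH},
\[
(q-1)\langle\phi_y,M_L\rangle=\frac{r^m}H\Big(-\frac1{\zeta(m)}+O\big(\mathbf 1_{r\gg H^{1/m}}\big)+O\big((rH^{1/n})^{1/2+\eta-m}\big)\Big).
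\]
Insert this in Equation \eqref{dec}. By Lemma \ref{lines} (1) and (2), and since $m\geq n$,
\[
\phi'_y(V)=\frac{c_1}H+O\big(H^{-1-(n-1/2-\eta)/m}\big),\qquad c_1=-\frac{\zeta(d)}{\zeta(m)}\sum_Lr^{-n}M_L(V).
\]
This proves the expansion and the claim on $\theta$.

To compute $c_1$, write $\chi=\chi(L)=h^0(L)-h^1(L)$. For $0<\operatorname{Re}s<k$, define
\[
\Xi_k(s)=\sum_{L\in\Pic\mathbf C}q^{-s\chi}\big(q^{kh^0(L)}-1-q^{k\chi}\big).
\]
Equation \eqref{sieve} gives $(q-1)\sum_Lr^{-s}M_L(V)=\Xi_d(s)/\zeta(s)$ for $1<\operatorname{Re}s<d$. By analytic continuation, this holds for $\frac12<\operatorname{Re}s<d$. Hence
\begin{equation}\label{c1}
c_1=-\frac{\zeta(d)\,\Xi_d(n)}{(q-1)\,\zeta(m)\,\zeta(n)}.
\end{equation}
This vanishes if $n=1$, as $\zeta$ has a pole at $1$.

Let $n\geq2$. Put $e(L)=\min\{h^0(L),h^1(L)\}$ and $\chi_\pm=\max\{\pm\chi,0\}$. Summing two geometric series gives
\begin{equation}\label{xi}
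\frac{\Xi_k(s)}{q^k-1}=\sum_L\frac{q^{ke(L)}-1}{q^k-1}\,q^{(k-s)\chi_++s\chi_-}-\frac h{(q^s-1)(q^{k-s}-1)},
\end{equation}
where the sum is finite. If $\gen=0$, the sum vanishes, so $\Xi_d(n)<0$.

If $\gen\geq1$, the function $\Xi_1(s)=(q-1)q^{s(\gen-1)}\zeta(s)$ has a zero with real part $\frac12$. Taking absolute values in Equation \eqref{xi} at this zero gives
\[
\sum_L\frac{q^{e(L)}-1}{q-1}\,q^{|\chi|/2}\geq\frac h{(\sqrt q+1)^2}>\frac h{(q^n-1)(q^m-1)}.
\]
For $(k,s)=(d,n)$, the sum in Equation \eqref{xi} dominates this sum term by term. So $\Xi_d(n)>0$. In both cases $c_1\neq0$.
\end{proof}

\appendix
\section{The case of dimension two}\label{app}

When $d=2$, the set $Y$ is a single point. The rate is governed by the zeros of $\zeta$, as in Zagier's study of closed horocycles \cite{Zag}.

\begin{prop}
Let $d=2$. For every small $\eta>0$, there is a constant $C=C(K,\eta)$ such that
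\[
\Disc(\LL,D)\leq C^{1+\omega(D)}\min\{1,|D|^{1/2}/H\}^{3/2-\eta}.
\]
In particular, $\Err_{I,t}(\Phi)\ll_{I,\tau}H^{-2\tau}\epsilon^{-1}\|\Phi\|_\infty$ for every $\tau<\frac34$. If $\gen\geq1$, the exponent $\frac32$ in the first bound cannot be increased.
\end{prop}

\begin{proof}
By Lemma \ref{ext} (1), we have $\phi_y=N_{E,\emptyset}/\overline N_{E,\emptyset}$, and $r(E,\emptyset)\asymp H$. Lemma \ref{lines} (1) and (2) give $\II(Y,S)\lesssim H^{-3/2+\eta}$, and trivially $\II(Y,S)\leq2$. The upper bounds follow from Lemma \ref{hecke} and Subsection \ref{dict}.

Let $\gen\geq1$. Fix $D=j\nu$ with $(j-1)\deg\nu>2\gen-2$, and $Z=\OO_D\oplus0$. The line subbundles of $\OO^2$ of degree $-T$ that reduce to $Z$ correspond to the rational functions whose polar divisor $A$ has degree $T$ and satisfies $A\geq D$. By Riemann--Roch and inclusion-exclusion, each such $A$ occurs $q^{1-\gen}|A|\prod_{v\in A}(1-q_v^{-1})$ times. The generating series of these subbundles, weighted by $q^{-sT}$, is therefore
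\[
q^{1-\gen}\,\frac{(1-q_\nu^{-1})\,q_\nu^{j(1-s)}}{1-q_\nu^{-s}}\;\frac{\zeta(s-1)}{\zeta(s)}.
\]
It has poles on the line $\operatorname{Re}s=\frac12$. A bound $\Disc(\LL,D)\ll H^{-\theta}$ with $\theta>\frac32$, valid for all $\LL$, would exclude them.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMW} M.~Aka, A.~Musso, A.~Wieser, \emph{Equidistribution of rational subspaces and their shapes}, arXiv:2103.05163.
\bibitem{CU} L.~Clozel, E.~Ullmo, \emph{\'Equidistribution des points de Hecke}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.
\bibitem{DR} U.~V.~Desale, S.~Ramanan, \emph{Poincar\'e polynomials of the variety of stable bundles}, Math. Ann. 216 (1975).
\bibitem{Di} R.~Di, \emph{Effective joint equidistribution of subspaces of bounded height in rigid adelic spaces}, arXiv:2608.30608.
\bibitem{HN} G.~Harder, M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975).
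\bibitem{HK} T.~Horesh, Y.~Karasik, \emph{Equidistribution of primitive lattices in $\mathbb R^n$}, arXiv:2012.04508.
\bibitem{HP0} T.~Horesh, F.~Paulin, \emph{Effective equidistribution of lattice points in positive characteristic}, arXiv:2001.01534.
\bibitem{HP} T.~Horesh, F.~Paulin, \emph{Joint effective equidistribution of partial lattices in positive characteristic}, arXiv:2404.04368.
\bibitem{HS} Z.~Huang, N.~de Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.
\bibitem{Laf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem{MW1} C.~M\oe glin, J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ec. Norm. Sup. 22 (1989), 605--674.
\bibitem{MW2} C.~M\oe glin, J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem{Pey} E.~Peyre, \emph{Points de hauteur born\'ee sur les vari\'et\'es de drapeaux en caract\'eristique finie}, Acta Arith. 152 (2012), 185--216.
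\bibitem{Rie} C.~Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).
\bibitem{Rog} C.~A.~Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{Sch} W.~M.~Schmidt, \emph{The distribution of sublattices of $\ZZ^m$}, Monatsh. Math. 125 (1998).
\bibitem{Thu} J.~L.~Thunder, \emph{Counting subspaces of given height defined over a function field}, J. Number Theory 128 (2008).
\bibitem{Wei} A.~Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.
\bibitem{Zag} D.~Zagier, \emph{Eisenstein series and the Riemann zeta function}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981.
\end{thebibliography}

\end{document}
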